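# The minimum number of arcs in 3-dicritical oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digraph is 3-dicritical if it cannot be partitioned into two acyclic induced subdigraphs, while all its proper subdigraphs can. Let $o_3(n)$ be the least number of arcs in a 3-dicritical digraph with $n$ vertices and no directed cycle of length 2. We prove that $o_3(n)\ge \frac{5n}{2}$, as conjectured by Bang-Jensen, Bellitto, Schweser and Stiebitz. The best previous bound, due to Aboulker, Bellitto, Havet and Rambaud, was $\frac{7n+2}{3}$. As a consequence, $o_3(n)=\lceil \frac{5n}{2}\rceil$ for every $n\ge 11$.

## 1 Introduction

A graph is **$k$-critical** when its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colourable. The question of how sparse such a graph can be goes back to Dirac. Kostochka and Yancey [10] answered it almost completely: for $k\ge4$, at least $\frac{(k+1)(k-2)n-k(k-3)}{2k-2}$ edges are needed on $n$ vertices. Their technique is known as the potential method.

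Neumann-Lara [11] extended colouring to digraphs. A **$k$-dicolouring** assigns one of $k$ colours to each vertex so that no directed cycle is monochromatic. A digraph is **$k$-dicritical** if it has no $(k-1)$-dicolouring but each of its proper subdigraphs has one. Lower bounds on the number of arcs of such digraphs were given by Kostochka and Stiebitz [9] and by Aboulker and Vermande [3].

The sparsest known examples are full of **digons**, that is, directed cycles of length 2. One therefore expects better bounds for **oriented graphs**, the digraphs without digons. Let $o_k(n)$ be the least number of arcs in a $k$-dicritical oriented graph on $n$ vertices. Hoshino and Kawarabayashi [8] constructed sparse examples. Bang-Jensen, Bellitto, Schweser and Stiebitz [4] gave a general lower bound and proposed the following.

**Conjecture 1.1** ([4]). Every 3-dicritical oriented graph on $n$ vertices has at least $\frac52 n$ arcs.

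Aboulker, Bellitto, Havet and Rambaud [1] proved that $o_3(n)\ge\frac{7n+2}{3}$, and that $o_3(n)\le\lceil\frac{5n}{2}\rceil$ for $n\ge12$. To our knowledge, their lower bound has not been improved since. For $k=4$, Havet, Picasarri-Arrieta and Rambaud [7] later obtained $o_4(n)\ge(\frac{10}{3}+\frac1{51})n-1$.

### Our results

We prove Conjecture 1.1. We write $n(D)$, $m(D)$ and $\delta(D)$ for the numbers of vertices, arcs and digons of a digraph $D$.

**Theorem 1.2.** *Every 3-dicritical digraph $D$ satisfies $2m(D)+\delta(D)\ge5n(D)$. In particular, every 3-dicritical oriented graph satisfies*
$$m(D)\ge\tfrac52\,n(D).$$

Thus every oriented graph of maximum average degree less than 5 is 2-dicolourable. The bound is best possible.

**Corollary 1.3.** *$o_3(n)=\lceil\frac{5n}{2}\rceil$ for every $n\ge11$.*

For the induction we need a more general statement, in which the colours of some vertices are tied together.

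**Definition 1.4.** A **system** $G$ is a digraph together with a partition of its vertices into **cells** and a **sign** in $\{1,2\}$ for each vertex. A **colouring** of $G$ is a 2-dicolouring in which two vertices of a same cell have equal colours if and only if they have equal signs.

A **subsystem** is a subdigraph with the inherited cells and signs. A system is **critical** if it is not colourable but all its proper subsystems are.

The **weight** of a cell $C$ is $\max\{5,\,3+|C|\}$, and the **potential** of $G$ is
$$\rho(G)=\sum_{C}\max\{5,\,3+|C|\}-2m(G)-\delta(G).$$

**Theorem 1.5.** *Every critical system has potential at most $0$.*

Theorem 1.2 is the case in which every cell has one vertex.

As in [1, 7, 9, 10], we control subsets of a minimal counterexample by colouring them and contracting the colour classes. The reductions at vertices of degree 4 build on those of [1], where Claims 4(i) and 8(i) below have counterparts. Adding colour constraints to strengthen an induction is also a known idea, as in correspondence colouring [6] and in the precoloured vertices of [5].

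The new ingredient is the weight of a cell. A contraction may create many digons, and this weight pays for all of them exactly (Lemma 5.1).

Section 3 gives two properties of critical systems, Section 4 derives Corollary 1.3, and Section 5 proves Theorem 1.5.

## 2 Notations

Digraphs are finite and have no loops or parallel arcs. Their paths, walks and cycles are directed, and a **triangle** is a directed 3-cycle. An arc is **simple** if it is in no digon. We set $d(v)=d^+(v)+d^-(v)$. For a set $S$ of vertices, we write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$. We say that $S$ *contains* an arc if it contains both its ends.

The colours are 1 and 2. Exchanging them turns a colouring of a system into another one. A coloured vertex is a **source** (resp. **sink**) if none of its in-neighbours (resp. out-neighbours) has its colour. Such a vertex lies on no monochromatic cycle.

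A vertex is **single** if it is alone in its cell, and **tied** otherwise. It is **low** if it is single and has in- and out-degree 2. To **merge** cells is to replace them by their union, after possibly exchanging the two signs on some of them.

The **dual** of a statement is obtained by reversing all arcs. We use duals freely.

## 3 Properties of critical systems

**Lemma 3.1.** *In a critical system, all in- and out-degrees are at least 1, and those of single vertices are at least 2.*

*Proof.* Otherwise, colour the system without the offending vertex, and then colour this vertex so that it is a source or a sink. ∎

**Lemma 3.2.** *Let $G$ be a critical system with $\rho(G)\ge1$. There is a critical system $G'$ without digons, with the same number of simple arcs, such that $\rho(G')\ge\rho(G)$.*

*Proof.* Let $B$ be the undirected multigraph on the cells of $G$ with one edge, possibly a loop, for each digon.

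Suppose that $B$ has a cycle of length $\ell\ge1$, and let $H$ be the subsystem formed by the corresponding digons. If $H$ is not colourable, then $G=H$ has $\ell$ cells of size at most 2, so $\rho(G)=5\ell-4\ell-\ell=0$. If $H$ is colourable, then $\ell-1$ of these digons already force the ends of the last one to have different colours. Deleting an arc of the last one then leaves $G$ non-colourable. Both cases are impossible, so $B$ is a forest.

Merge the cells of each component of $B$, in such a way that the ends of each digon get different signs. Delete the digons and then the isolated vertices, and call the result $G'$. The colourings of $G'$ are the restrictions of the colourings of $G$, and this remains true when a simple arc is removed from both. So $G'$ is critical.

Consider a component of $B$ with cells $C_1,\dots,C_j$, where $j\ge2$. Let $d_i$ be the degree of $C_i$ in $B$, and let $k_i$ be the number of vertices of $C_i$ incident with a simple arc. By Lemma 3.1, $|C_i|\le k_i+d_i$ and $k_i+d_i\ge2$. So these cells have total weight at most
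$$\sum_i(3+k_i+d_i)=3+\sum_ik_i+5(j-1).$$
Their digons contribute $-5(j-1)$ to $\rho(G)$. The resulting cell of $G'$ is non-empty and has weight at least $3+\sum_i k_i$. Hence $\rho(G)\le\rho(G')$. ∎

## 4 Dicritical oriented graphs with few arcs

For every $n\ge12$, there is a 3-dicritical oriented graph with $n$ vertices and $\lceil\frac{5n}{2}\rceil$ arcs [1, Corollary 4.3]. So Corollary 1.3 follows from Theorem 1.2 and the next proposition.

**Proposition 4.1.** $o_3(11)\le28$.

*Proof.* Following [1], a **knob** on an arc $ab$ is formed by adding a new triangle, together with the arcs $by$ and $ya$ for each of its three vertices $y$. A knob is 2-dicolourable, and its 2-dicolourings separate $a$ and $b$. Once any vertex is deleted, it has a 2-dicolouring that is constant on what remains of $\{a,b\}$.

Take the tournament on $\{u,a_1,a_2,b_1,b_2\}$ with arcs $a_1a_2$, $b_1b_2$, and $ua_i$, $a_ib_j$, $b_ju$ for $i,j\in\{1,2\}$. Add knobs on $a_1a_2$ and $b_1b_2$. The result has 11 vertices and 28 arcs. It is not 2-dicolourable, since some triangle $(u,a_i,b_j,u)$ would be monochromatic.

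Every cycle not inside a knob contains $u$, some $a_i$ and some $b_j$. So deleting $u$ leaves a 2-dicolourable digraph. So does deleting a vertex of a knob: give one colour to what remains of the arc carrying that knob, and the other colour to $u$. Hence every 3-dicritical subdigraph is spanning. ∎

## 5 Proof of Theorem 1.5

Suppose that the theorem is false. Let $D$ be a critical system with $\rho(D)\ge1$ and as few simple arcs as possible. By Lemma 3.2, we may assume that $D$ has no digon. Set $V=V(D)$.

### 5.1 Some properties of the potential function

Let $G$ be a system without digons and let $R\subseteq V(G)$. Define
$$\rho_G(R)=3c+|R|+s-2m(G[R]),$$
where $c$ is the number of cells meeting $R$, and $s$ is the number of vertices of $R$ that are single in $G$. Then $\rho_G(V(G))=\rho(G)$. In any subsystem with vertex set $R$, the cells have total weight at least $3c+|R|+s$. We write $\rho(R)$ for $\rho_D(R)$.

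Adding to $R$ a vertex $v$ joined to it by $j$ arcs changes the potential by

- $5-2j$ if $v$ is single;
- $1-2j$ if the cell of $v$ meets $R$;
- $4-2j$ otherwise.

In particular, a non-empty set containing no arc has potential at least 4. If it has at least two vertices, then its potential is at least 6, unless it consists of two vertices of one cell, in which case its potential is 5.

We now describe the contraction. Let $S\subsetneq W\subseteq V(G)$, and let $\varphi$ be a colouring of $G[S]$. A vertex $y\in W\setminus S$ is **$i$-blocked** if it has both an in-neighbour and an out-neighbour of colour $i$ in $S$. An arc between $y$ and a vertex of $S$ of colour $i$ is said to **have colour $i$**. It is **plain** if $y$ is not $i$-blocked.

The system $G_\varphi$ is obtained from $G[W\setminus S]$ as follows.

- Add two vertices $x_1,x_2$. For each plain arc of colour $i$, add the arc obtained by moving its end in $S$ to $x_i$. Keep only one copy of parallel arcs.
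- For each $i$-blocked vertex $y$, add a vertex $z_{y,i}$ joined to $y$ by a digon.
- Form one cell $X$ from the new vertices and from the vertices of $W\setminus S$ whose cell meets $S$. Give sign $i$ to $x_i$ and $z_{y,i}$. The sign of any other vertex of $X$ is the colour that $\varphi$ imposes on it through its cell.

Let $H$ be a critical subsystem of $G_\varphi$. We call $R=S\cup(V(H)\cap W)$ an **extension** of $(S,\varphi)$ in $G[W]$. When $G$ and $W$ are not specified, they are $D$ and $V$.

Let $k=|V(H)\cap\{x_1,x_2\}|$. The arcs of $H$ represent distinct arcs of $G[R]$ not contained in $S$. Let $\ell$ be the number of such arcs of $G[R]$ that are not represented. The **waste** of the extension is $\omega=k+2\ell$.

**Lemma 5.1.** *Suppose that $m(G)\le m(D)$, that $S$ contains an arc, that $G[W\setminus S]$ is colourable, and that $\varphi$ does not extend to $G[W]$. Then $(S,\varphi)$ has an extension in $G[W]$. Every extension $R$ satisfies $R\ne S$ and*
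$$\rho_G(R)\le\rho_G(S)-3-\omega.$$

*Proof.* Suppose that $G_\varphi$ has a colouring. We may assume that $x_i$ has colour $i$, and we combine this colouring with $\varphi$. A cycle of colour $i$ meeting both $S$ and $W\setminus S$ avoids the $i$-blocked vertices, so it yields a monochromatic closed walk through $x_i$ in $G_\varphi$. Hence there is no such cycle and $\varphi$ extends, a contradiction. So $G_\varphi$ has a critical subsystem.

Let $H$ be any critical subsystem. It meets $X$, because $G[W\setminus S]$ is colourable. It has an arc, so $R\neq S$. By Lemma 3.1, it contains the digon of each of its vertices $z_{y,i}$. It therefore has fewer than $m(D)$ simple arcs, and $\rho(H)\le0$.

Let $p=|X\cap R|$, and let $q$ be the total weight of the cells of $H$ disjoint from $X$. The cell $X\cap V(H)$ has $k+\delta(H)+p$ vertices, so
$$0\ge\rho(H)\ge3+k+p+q-2m(H).$$
On the other hand, $\rho_G(R)\le\rho_G(S)+p+q-2(m(H)+\ell)$. The result follows. ∎

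We estimate the waste by means of two observations.

- **(W1)** Among arcs between $S$ and a vertex of $R\setminus S$ that have the same colour and the same direction, at most one is represented in $H$.
- **(W2)** A plain arc of colour $i$ is represented only if $x_i\in V(H)$. Hence each colour carried by a plain arc between $S$ and $R\setminus S$ contributes at least 1 to $\omega$, in addition to the loss in (W1). Moreover, $x_i\in V(H)$ only if some plain arc of colour $i$ enters $S$ and another one leaves $S$.

The second tool deals with added constraints. A **condition** on two vertices $a,b$ requires either that they have the same colour or that they have different colours.

**Lemma 5.2.** *Let $W\subsetneq V$, and let $F$ be a set of fewer than $m(D)-m(D[W])$ new arcs with ends in $W$. Suppose that $D[W]\cup F$ has no colouring, or no colouring satisfying a given condition on $a,b\in W$. Then there are $R\subseteq W$ and $F'\subseteq F$, with $R$ containing all arcs of $F'$, such that one of the following holds, where $\delta'=\delta(D[R]\cup F')$.*

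1. *$F'\neq\emptyset$, the system $D[R]\cup F'$ is not colourable, and $\rho(R)\le2|F'|+\delta'$.*
2. *$a,b\in R$, no colouring of $D[R]\cup F'$ satisfies the condition, and $\rho(R)\le2|F'|+\delta'+5$.*

We call $(R,F')$ an **obstacle**. In the second case we say that it **uses the condition**.

*Proof.* If there is a condition, enforce it by a new cell $\{a^*,b^*\}$ with suitable signs, a digon between $a$ and $a^*$, and a digon between $b$ and $b^*$. Take a critical subsystem $H$ of the resulting system. By Lemma 3.1, it contains either the whole gadget or neither of $a^*,b^*$. It has fewer than $m(D)$ simple arcs, so $\rho(H)\le0$.

Set $R=V(H)\cap W$ and $F'=A(H)\cap F$. The gadget, if present, contributes $5-10$ to $\rho(H)$. If it is absent, then $F'\ne\emptyset$ because $D$ is critical. ∎

Finally, let $u$ be a low vertex and $uu'$ an arc. The **bypass** of $uu'$ consists of the two arcs from the in-neighbours of $u$ to $u'$. The bypass of an arc entering $u$ is defined dually. A monochromatic cycle through $uu'$ can be shortened along the bypass. The bypass forms a digon with an arc of $D$ only if $uu'$ lies in a triangle. If $u\notin R$ and $R$ contains $j\ge1$ arcs of the bypass, then
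$$\rho(R+u)\le\rho(R)+3-2j.\tag{1}$$

### 5.2 Properties of a minimal counterexample

We first study the sets of small potential.

**Claim 1.** *Every non-empty $S\subsetneq V$ has $\rho(S)\ge4$. If $S$ contains an arc and $\rho(S)\le6$, then every extension of every colouring of $D[S]$ equals $V$ and has waste at most $\rho(S)-4$.*

*Proof of claim.* We may assume that $S$ contains an arc, and we use induction on $|V\setminus S|$. An extension $R$ either equals $V$ and has potential at least 1, or has potential at least 4 by induction. Lemma 5.1 gives both statements. ◊

In particular, no arc has both ends in one cell, since its ends would form a set of potential 3.

**Claim 2.** *Let $W\subsetneq V$ and let $a,b\in W$ be distinct. Then $D[W]$ has a colouring with no monochromatic path from $a$ to $b$. In particular, two vertices that have the same colour in all colourings of $D[W]$ are non-adjacent.*

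*Proof of claim.* An obstacle for $F=\{ba\}$ would have potential at most 3. ◊

**Claim 3.** *If $S\subsetneq V$, $|S|\ge2$ and $\rho(S)=4$, then $V\setminus S$ consists of one low vertex.*

*Proof of claim.* The set $S$ contains an arc. Let $Y=V\setminus S$. By Claim 1, all extensions equal $V$ and have waste 0. By (W1) and (W2), each $y\in Y$ is joined to $S$ by zero, two or four arcs, half of them in each direction. If some $y$ has four, then $\rho(S+y)\le1$. This forces $S+y=V$ and $y$ to be single, so $y$ is low and we are done. Assume that no vertex has four.

Suppose that some $y\in Y$ has an out-neighbour $a$ and an in-neighbour $b$ in $S$. Let $\varphi$ be a colouring of $D[S]$ with no monochromatic path from $a$ to $b$. No arc is plain, so $y$ is $i$-blocked for some $i$. As the waste is always 0, every critical subsystem of $D_\varphi$ contains $z_{y,i}$. Hence $D_\varphi-z_{y,i}$ has a colouring, which we combine with $\varphi$. Only $ya$ and $by$ can be monochromatic among the arcs between $S$ and $Y$. A monochromatic cycle would thus contain a path from $a$ to $b$ in $S$. So $D$ is colourable, a contradiction.

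Hence there is no arc between $S$ and $Y$. At least two cells $C_1,C_2$ meet both $S$ and $Y$, for otherwise colourings of $D[S]$ and $D[Y]$ could be combined. For both ways of merging $C_1$ and $C_2$, the resulting system on $S$ is colourable. Indeed, the vertex set $R$ of a critical subsystem would satisfy $\rho(R)\le3$. So $D[S]$ has colourings $\varphi,\varphi'$ that agree on $C_1\cap S$ and differ on $C_2\cap S$.

Both colourings impose colours on the vertices of $Y$ whose cell meets $S$. Regroup these vertices into two non-empty cells, according to whether the two imposed colours agree, and use the colours imposed by $\varphi$ as signs. The resulting system on $Y$ is not colourable: up to exchanging colours, a colouring would combine with $\varphi$ or with $\varphi'$.

Let $Y'$ be the vertex set of a critical subsystem. It meets $j\ge1$ of the two new cells, because $D[Y]$ is colourable. The subsystem has potential at most 0, so $\rho(S\cup Y')\le4-3j$. By Claim 1, $S\cup Y'=V$. Then $j=2$ and $\rho(D)\le-2$, a contradiction. ◊

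Together with Lemma 5.2, this yields the following fact.

**(★)** *If $W$ misses at least two vertices of $D$, then adding to $D[W]$ at most two arcs, without creating a digon, leaves it colourable.*

**Claim 4.** *Let $u$ be a low vertex with an in-neighbour $a$ and an out-neighbour $c$. Then*

(i) *$ac\notin A(D)$;*

(ii) *some colouring of $D-u$ gives different colours to $a$ and $c$.*

*Proof of claim.* Let $N^-(u)=\{a,b\}$ and $N^+(u)=\{c,d\}$.

(i) Suppose that $ac$ is an arc. By Claim 2, colour $D-u$ with no monochromatic path from $c$ to $b$. There is none from $c$ to $a$ either. Giving $u$ the colour opposite to that of $d$ then colours $D$.

(ii) Colour $D-u$ with no monochromatic path from $d$ to $b$. If $a$ and $c$ had the same colour, giving the other colour to $u$ would colour $D$. ◊

Call $S\subsetneq V$ **tight** if it contains an arc, $\rho(S)\le5$, and $V\setminus S$ is neither one low vertex nor two adjacent low vertices.

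**Claim 5.** *Let $S$ be tight.*

(i) *No vertex outside $S$ has two in-neighbours or two out-neighbours in $S$.*

(ii) *If $y\notin S$ has an in-neighbour and an out-neighbour in $S$, then these have the same colour in every colouring of $D[S]$. Consequently, $y$ is not low.*

(iii) *If $t\in S$ has an out-neighbour but no in-neighbour outside $S$, then no two colourings of $D[S]$ differ only at $t$.*

*Proof of claim.* By Claim 3, $\rho(S)=5$. Suppose that $y\notin S$ is joined to $S$ by at least three arcs, so that $\rho(S+y)\le4$. If $S+y=V$, then $\rho(D)\ge1$ forces $y$ to be low. Otherwise, by Claims 1 and 3, $y$ is single, has exactly three arcs to $S$, and $V\setminus(S+y)$ is one low vertex. By Lemma 3.1, $y$ is then low and adjacent to that vertex. Both cases contradict tightness. So each vertex outside $S$ has at most two arcs to $S$.

By Claim 1, all extensions equal $V$ and have waste at most 1. Two plain arcs at one vertex outside $S$ would give waste at least 2. This proves (i) and (ii), the last assertion following from Claim 4(ii).

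For (iii), suppose that $\varphi$ and $\varphi'$ differ only at $t$, and let $y\notin S$ be an out-neighbour of $t$. By (i) and (ii), $ty$ is the only arc between $y$ and $S$, so it is plain for both colourings. As the waste for $\varphi$ is at most 1, (W2) gives a plain arc $y's$ entering $S$ with $\varphi(s)=\varphi(t)$. Here $s\neq t$, and $y's$ is the only arc between $y'$ and $S$. For $\varphi'$, the arcs $ty$ and $y's$ are plain and have different colours. The waste is then at least 2, a contradiction. ◊

We next consider vertices of small degree.

**Claim 6.** *Every tied vertex has in- and out-degree at least 2.*

*Proof of claim.* Suppose that a tied vertex $p$, with cell $C$, has a unique out-neighbour $p'$. Let $G$ be obtained from $D$ by moving $p$ to the cell of $p'$ and giving it the sign of $p'$. A colouring of $G$ gives one of $D$, since if $p$ has to be recoloured then it becomes a sink. So $G$ is not colourable.

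Apply Lemma 5.1 in $G$ to $S=\{p,p'\}$, for which $\rho_G(S)=3$. We obtain an extension $R$ with $\rho_G(R)\le-\omega$. Let $\varepsilon=1$ if $p'$ is single in $D$, and $\varepsilon=0$ otherwise.

If $C\cap R=\{p\}$, then $\rho(R)\le\rho_G(R)+\varepsilon+3\le4$. As $R$ misses a tied vertex, this contradicts Claims 1 and 3.

Otherwise $\rho(R)\le\varepsilon-\omega$. So $R=V$, $\varepsilon=1$ and $\omega=0$. Then $p'$ has an in-neighbour $y\ne p$. As $y$ has no in-neighbour in $S$, the arc $yp'$ is plain, which contradicts $\omega=0$. ◊

**Claim 7.** *Let $v$ be a single vertex that is not low, with $N^+(v)=\{x,x'\}$.*

(i) *The vertices $x$ and $x'$ lie in the same cell.*

(ii) *If $(v,x,u,v)$ is a triangle and $u$ is low, then the other two arcs at $u$ lie in a common triangle.*

*Proof of claim.* (i) No colouring of $D-v$ gives $x$ and $x'$ the same colour. So there is an obstacle $(R,\emptyset)$ with $x,x'\in R$, $v\notin R$ and $\rho(R)\le5$. If $R$ contained an arc, it would be tight, contrary to Claim 5(i). So $x$ and $x'$ lie in one cell, and they have different signs.

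(ii) Let $N^-(u)=\{x,b\}$ and $N^+(u)=\{v,u'\}$, and suppose that $u'b\notin A(D)$. Then $G=(D-u)\cup\{bu'\}$ has no digon. Colour $S=\{v,x,x'\}$ by giving colour 1 to $v$ and $x$, and colour 2 to $x'$. This does not extend to $G$, for otherwise we could give colour 2 to $u$ and colour $D$. By Claim 2, $G-S$ is colourable. As $\rho_G(S)=6$, there is an extension $R$ in $G$ with $\rho_G(R)\le3-\omega$.

By Claim 1, $R$ must contain the new arc $bu'$. Then $u$ has four arcs to $R$, and
$$\rho(R+u)\le(3-\omega)+2-3=2-\omega.$$
Hence $R+u=V$ and $\omega\le1$. By Claim 6, $x$ has an in-neighbour other than $v$, and $x'$ has an out-neighbour other than $u$. The two corresponding arcs are plain and have different colours. So $\omega\ge2$, a contradiction. ◊

**Claim 8.** *Let $xy$ be an arc between two low vertices.*

(i) *The other arc leaving $x$ lies in a triangle, and so does the other arc entering $y$.*

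(ii) *The arc $xy$ lies in no triangle. Hence no triangle contains two low vertices.*

*Proof of claim.* Let $N^+(x)=\{y,x'\}$, $N^-(y)=\{x,z\}$ and $W=V\setminus\{x,y\}$.

(i) If $xx'$ lies in no triangle, then by (★) we can colour $D[W]$ together with the bypass of $xx'$. Give $x$ the colour of $z$, and give $y$ the other colour. Then $y$ is a source and $D$ is coloured, a contradiction. The second statement is dual.

(ii) Suppose that $(x,y,d,x)$ is a triangle. Let $N^-(x)=\{d,a\}$ and $N^+(y)=\{d,c\}$. Let $\varphi$ be any colouring of $D[W]$, say with $\varphi(z)=1$. Every way of colouring $x$ and $y$ creates a monochromatic cycle.

First give $x$ the colour opposite to that of $x'$, and give $y$ colour 2. The cycle must use $xy$. So $\varphi(x')=1$, and $D[W]$ has a path of colour 2, possibly of length 0, from $\{c,d\}$ to $\{a,d\}$. Next colour $(x,y)$ with $(1,2)$, and then with $(2,1)$. This gives paths of colour 1 in $D[W]$ from $x'$ to $\{a,d\}$ and from $\{c,d\}$ to $z$. So one of the following holds.

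- $\varphi(d)=2$, and there are paths of colour 1 from $x'$ to $a$ and from $c$ to $z$.
- $\varphi(d)=1$, and there is a path of colour 2 from $c$ to $a$.

If $a=c$, then in both cases there is a monochromatic walk of positive length from $x'$ to $z$, through $a$ or through $d$. This is impossible if $x'=z$, and contradicts Claim 2 otherwise. So $a\neq c$.

Every $\varphi$ satisfies $\varphi(a)=\varphi(c)$ and $\varphi(x')=\varphi(z)$. By Claim 2, neither pair is adjacent. Add the arc $ac$ and, if $x'\ne z$, the arc $zx'$. No digon is created, because $a\neq x'$. In both cases above, the new arcs close a monochromatic walk. This contradicts (★). ◊

### 5.3 Vertices with several low neighbours

Let $e$ be an arc at a low vertex $u$. Its **partner** is the other arc at $u$ with the same direction. We say that $e$ is **clean** at $u$ if its partner lies in no triangle.

If $ut$ is an arc with $u$ low, we denote its partner by $uu'$. By Claim 4(i), the low in-neighbours of a vertex are pairwise non-adjacent.

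In Claims 9–11, $t$ is a single vertex with $d^-(t)=3$ and $d^+(t)\ge3$. No colouring of $D-t$ is constant on $N^-(t)$, since $t$ could then be made a source. A **cover** of $t$ is a subset of $V-t$ that contains $N^-(t)$ and at least one arc.

**Claim 9.** *Every cover $Q$ has $\rho(Q)\ge8$. If $\rho(Q)=8$, then no colouring of $D[Q]$ is constant on $N^-(t)$.*

*Proof of claim.* Let $Q$ be a cover of minimum potential, and suppose that $\rho(Q)\le7$.

Assume that $t$ has an out-neighbour in $Q$. Then $\rho(Q+t)\le4$, so at most one vertex lies outside $Q+t$. Hence $t$ has at least five arcs to $Q$, which gives $\rho(Q+t)\le2$ and $Q+t=V$. But then $t$ has at least six arcs to $Q$, and $\rho(D)\le0$.

So $t$ has no out-neighbour in $Q$. Take an extension $R$ of a colouring of $D[Q]$. By the choice of $Q$, we have $t\in R$. The three arcs entering $t$ are plain. If they have the same colour, then two are unrepresented. Otherwise one is unrepresented and both colours occur. In both cases $\omega\ge4$, so $\rho(R)\le0$, a contradiction.

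Now let $\rho(Q)=8$. A colouring of $D[Q]$ constant on $N^-(t)$ would have an extension in $D-t$. This would be a cover of potential at most 5. ◊

**Claim 10.** *At most one low in-neighbour $u$ of $t$ is such that $ut$ is clean.*

*Proof of claim.* Suppose that $N^-(t)=\{u_1,u_2,v\}$, where $u_1,u_2$ are low and $u_1t,u_2t$ are clean. Set $p=u_1'$, $q=u_2'$ and $W=V\setminus\{t,u_1,u_2\}$.

**Case 1:** $pu_2$ and $qu_1$ are not both arcs.

Let $F_i$ be the bypass of $u_iu_i'$. Then $D[W]\cup F_1\cup F_2$ has no digon. It is not colourable, for we could give $u_1$ and $u_2$ the colour of $v$. By (1) and Claim 1, neither $F_1$ nor $F_2$ has an obstacle on its own. So an obstacle $(R_0,F')$ involves both bypasses, and (1) shows that $R=R_0+u_1+u_2$ satisfies $\rho(R)\le6$.

Colour $D[W]\cup F_1$, and give both $u_1$ and $u_2$ the colour opposite to that of $q$. Restricting to $R$, we get a colouring $\varphi$ of $D[R]$ with $\varphi(u_1)=\varphi(u_2)$.

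If the cell of $v$ meets $R$, then $R+v$ is a cover of potential at most 7, contrary to Claim 9. Otherwise, let $G$ be obtained from $D$ by merging the cells of $u_1$ and $v$ so that these two vertices have equal signs. Then $\rho_G(R)\le5$, and $\varphi$ does not extend to $G-t$. So there is an extension $Q$ in $G-t$ with $\rho_G(Q)\le2$.

If $Q$ avoids the cell of $v$ in $D$, then $\rho(Q)=\rho_G(Q)+1\le3$, contrary to Claim 1. Otherwise $\rho(Q+v)\le\rho_G(Q)+5\le7$, contrary to Claim 9.

**Case 2:** $pu_2$ and $qu_1$ are arcs.

Let $N^-(u_1)=\{q,g\}$. Add the arc $gp$ to $D[W]$, which creates no digon, and impose the condition that $v$ and $q$ have different colours. A solution would extend to $D-t$ by giving $u_1$ and $u_2$ the colour of $v$. Indeed, $u_2$ would be a sink, and a monochromatic cycle through $u_1$ would contain $(g,u_1,p)$. So there is an obstacle $(R,F')$. It uses the condition, by Claim 1.

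If $F'\ne\emptyset$, then $\rho(R)\le7$ and $g,p,q,v\in R$. So $u_1$ has three arcs to $R$, and $u_2$ has at least two. Then $R+u_1+u_2$ is a cover of potential at most 7, contrary to Claim 9.

Hence $F'=\emptyset$, so $v$ and $q$ have the same colour in every colouring of $D[W]$. By symmetry, so do $v$ and $p$. Thus $p$ and $q$ have the same colour in every colouring of $D-u_1$. This contradicts Claim 4(ii). ◊

**Claim 11.** *Suppose that $t$ has a low out-neighbour. If $u_1,u_2$ are distinct low in-neighbours of $t$, and both $u_1t$ and $u_2t$ lie in triangles, then neither of these arcs is clean.*

*Proof of claim.* Suppose that $u_1t$ is clean. Let $v$ be the third in-neighbour of $t$, and let $f$ be a low out-neighbour. We first find a set $W_0$ such that

**(†)** $N^-(t)\subseteq W_0\subseteq V\setminus(N^+(t)+t)$, and no colouring of $D[W_0]$ is constant on $N^-(t)$.

Let $W=V\setminus\{t,u_1,f\}$. Add those arcs of the bypass of $u_1u_1'$ whose ends are in $W$, and impose the condition that $u_2$ and $v$ have the same colour. A solution would extend to $D$ as follows. Give $u_1$ the colour of $v$, and give $t$ the other colour. Give $f$ the colour opposite to that of its in-neighbour other than $t$. A monochromatic cycle then avoids $t$, hence $f$, and hence $u_1$ because of the bypass.

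So there is an obstacle $(R,F')$. It uses the condition, by (1) and Claim 1. If $F'=\emptyset$, then $R$ is tight, because it contains the single vertex $u_2$ and the vertex $v$, and it misses $t$. This contradicts Claim 5(i). So $F'\neq\emptyset$, and by (1) the set $Q=R+u_1$ is a cover with $\rho(Q)\le8$ and $f\notin Q$. By Claim 9, $\rho(Q)=8$.

If $Q$ contains no out-neighbour of $t$, take $W_0=Q$. If it contains two, then $\rho(Q+t)\le3$, which is impossible as $f\notin Q+t$. So assume that it contains exactly one, say $w$.

The set $S=Q+t$ has potential 5 and misses at least two out-neighbours of $t$. By Claim 4(i), these cannot be two adjacent low vertices, so $S$ is tight. No colouring of $D[S]$ gives $t$ and $w$ the same colour, since $t$ could then be recoloured, contrary to Claim 5(iii).

Give $t$ and $w$ colour 1, and take an extension $R'$ of this colouring in $D[S]$. As $\rho(\{t,w\})\le8$, we have $\rho(R')\le5-\omega$. Since $R'$ misses at least two vertices, Claims 1 and 3 give $\omega=0$. They also give $\rho(\{t,w\})=8$, so $w$ is single. The corresponding critical subsystem thus contains neither $x_1$ nor $x_2$. It follows that no colouring of $D[Q-w]$ gives colour 2 to all 1-blocked vertices.

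A 1-blocked vertex of $Q-w$ is not an out-neighbour of $t$. So it is an out-neighbour of $w$, and therefore an in-neighbour of $t$. Hence $W_0=Q-w$ satisfies (†).

Now each $u_i$ has an in-neighbour in $N^+(t)$, hence outside $W_0$. Let $b_i$ be its other in-neighbour. Set $W_1=W_0\setminus\{u_1,u_2\}$, and add to $D[W_1]$ those of the arcs $b_1u_1'$ and $b_2u_2'$ whose ends are in $W_1$. By (†), the result is not colourable, for we could give $u_1$ and $u_2$ the colour of $v$.

By Claim 2, an obstacle $(R_1,F_1')$ uses two arcs. Since $u_1t$ is clean, any digon contains $b_2u_2'$, so there is at most one. Thus $\rho(R_1)\le5$ and $b_1,u_1'\in R_1$. If $R_1$ contains an arc of $D$, then it is tight, and the low vertex $u_1$ contradicts Claim 5(ii). Otherwise $b_1$ and $u_1'$ are its only vertices and lie in one cell. They have equal signs, since $R_1$ is an obstacle. This contradicts Claim 4(ii). ◊

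The last configuration concerns a vertex of degree 7.

**Claim 12.** *Let $t$ be a single vertex with $d^-(t)=4$ and $N^+(t)=\{w,w',f\}$. Suppose that $f$ and all in-neighbours of $t$ are low, and that their arcs with $t$ are clean. Suppose also that each arc entering $t$ lies in a triangle, while $tf$ does not. Then $w$ and $w'$ lie in the same cell.*

*Proof of claim.* Suppose not. Let $U=N^-(t)$ and $N^-(f)=\{t,g\}$. Each $u\in U$ has an in-neighbour in $\{w,w'\}$. No $u\in U$ is adjacent to $f$: an arc $fu$ or, by Claim 8(i), an arc $uf$ would put $tf$ in a triangle.

Let $W=V\setminus(U\cup\{t,f\})$. Add the bypass of $gf$, and impose the condition that $w$ and $w'$ have the same colour. A solution would extend to $D$: give $f$ the colour of $w$, give $t$ the other colour, and give each $u\in U$ the colour opposite to that of $u'$.

The bypass alone has no obstacle, by the dual of (1) and Claim 1. The condition alone has none, by Claim 5(i) and since $w,w'$ lie in different cells. So an obstacle uses both. Adding $f$ to it gives a set $Q$ containing an arc, such that
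$$N^+(t)\subseteq Q,\qquad Q\cap(U+t)=\emptyset,\qquad\rho(Q)\le8.$$
Since the condition alone can be satisfied, $D[Q]$ has a colouring $\varphi$ with $\varphi(w)=\varphi(w')=1$ (make $f$ a source).

Set $S=Q+t$, so that $\rho(S)\le7$. Let $\varphi_i$ be the colouring of $D[S]$ that extends $\varphi$ and gives colour $i$ to $t$.

Each $u\in U$ has an in-neighbour and an out-neighbour in $S$. At most one of them has a third arc to $S$. Otherwise, adding two such vertices to $S$ would give a tight set, and the other two vertices of $U$ would contradict Claim 5(ii). So there is a set $U'\subseteq U$ of three vertices having exactly two arcs to $S$.

For $u\in U'$, let $e_u$ be the arc from the in-neighbour of $u$ outside $S$ to $u'$. Three arcs cannot be pairwise opposite, so we can choose $u_1,u_2\in U'$ such that $e_{u_1}$ and $e_{u_2}$ do not form a digon. As the arcs $u_it$ are clean,
$$G=(D-\{u_1,u_2\})\cup\{e_{u_1},e_{u_2}\}$$
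has no digon. By (★), $G-S$ is colourable. The colouring $\varphi_1$ does not extend to $G$, for otherwise we could give colour 2 to $u_1$ and $u_2$ and colour $D$. So there is an extension $R$ in $G$ with $\rho_G(R)\le4-\omega$.

Let $J$ be the set of those $u\in\{u_1,u_2\}$ for which $R$ contains $e_u$. Each of them has four arcs to $R$, so
$$\rho(R\cup J)\le4-\omega+2|J|-3|J|.$$
By Claims 1 and 3, this forces $|J|=2$, $R\cup J=V$ and $\omega\le1$. By (W2), some colour $i$ is carried by no plain arc for $(S,\varphi_1)$ in $G$. The same holds in $D$, because $u_1$ and $u_2$ are 1-blocked and have no further arcs to $S$.

Suppose that $i=2$. Then no plain arc of colour 2 leaves $Q$ for $(Q,\varphi)$. So no critical subsystem of $D_\varphi$ contains $x_2$. By Lemma 3.1, none contains $t$, whose out-neighbours in $D_\varphi$ are among $x_1,x_2$. An extension of $(Q,\varphi)$ therefore avoids $t$ and has potential at most 5. This contradicts the dual of Claim 9.

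Suppose that $i=1$. Let $y\notin S$ have an out-neighbour of colour 1 in $Q$. It is 1-blocked for $\varphi_1$, and it is not an out-neighbour of $t$. So it is also 1-blocked for $\varphi_2$. Thus no plain arc of colour 1 enters $S$ for $(S,\varphi_2)$, and no critical subsystem of $D_{\varphi_2}$ contains $x_1$. By Lemma 3.1, none contains a vertex of $U'$, since such a vertex has only one in-neighbour other than $x_1$. An extension of $(S,\varphi_2)$ therefore misses three vertices and has potential at most 4. This contradicts Claims 1 and 3. ◊

### 5.4 Discharging

Give each single vertex $v$ the charge $20-4d(v)$, and each tied vertex $v$ the charge $10-4d(v)$. A cell with $j\ge2$ vertices has weight $3+j\le\frac52j$. So the total charge is at least $4\rho(D)>0$. We move charge along arcs by two rules.

- **(R1)** Along each arc $e$ incident with it, a low vertex sends 1 if $e$ lies in a triangle, plus 1 if $e$ is clean at this vertex.
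- **(R2)** A single vertex that is not low sends charge along each arc joining it to a tied vertex. It sends $\frac32$ if this arc is one of exactly two arcs leaving it, or one of exactly two arcs entering it. It sends $\frac12$ otherwise.

**Claim 13.** *Every vertex $v$ ends with non-positive charge.*

*Proof of claim.* No arc carries more than 2.

**Case 1:** $v$ is low.

An arc at $v$ is clean exactly when its partner lies in no triangle. So $v$ sends a total of 2 along each pair of partners. By Claim 8, arcs between low vertices carry nothing. The final charge is $4-4=0$.

**Case 2:** $v$ is tied.

If $d(v)\ge5$, the final charge is at most $10-4d(v)+2d(v)\le0$. Otherwise $d^+(v)=d^-(v)=2$ by Claim 6, and we must show that $v$ receives at most 6. This is clear if no arc carries 2.

Suppose that $vu$ carries 2. Then $u$ is low, and $vu$ is clean and lies in a triangle $(y,v,u,y)$. By Claim 8(ii), $y$ is not low. By Claim 7(ii), $y$ is not a single vertex of out-degree 2. So $yv$ carries at most $\frac12$.

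Dually, if an arc entering $v$ carries 2, then some arc leaving $v$ carries at most $\frac12$. Hence at most two arcs at $v$ carry 2, and $v$ receives at most $2+2+\frac32+\frac12=6$.

**Case 3:** $v$ is single and not low, and has in- or out-degree 2.

By duality, assume that $d^+(v)=2$ and $d^-(v)\ge3$. By Claim 7(i), both out-neighbours of $v$ are tied. So $v$ sends 3 to them and receives nothing from them. By Claim 7(ii), each arc entering $v$ carries at most 1 to $v$. The final charge is at most
$$20-4(d^-(v)+2)+d^-(v)-3=9-3d^-(v)\le0.$$

**Case 4:** $v$ is single, and $d^-=d^-(v)$ and $d^+=d^+(v)$ are both at least 3.

Let $I$ and $O$ be the amounts that $v$ receives from its in-neighbours and from its out-neighbours. They come from low vertices only. The initial charge is $-(4d^--10)-(4d^+-10)$. By duality, we may therefore assume that $I>4d^--10$. As $I\le2d^-$, we have $d^-\in\{3,4\}$.

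We use the following observation. Suppose that all in-neighbours of $v$ are low and that some arc entering $v$ lies in a triangle. By Claim 8(ii), $v$ has an out-neighbour that is not low, and no arc from $v$ to a low vertex lies in a triangle. Hence, using the dual of Claim 10,
$$O\le d^+-1,\qquad\text{and}\qquad O\le1\ \text{ if } d^+=3.\tag{2}$$

Assume that $d^-=3$, so that $I\ge3$ and the initial charge is $8-4d^+$. By Claim 10, $I\le4$, and at least two arcs from low vertices to $v$ lie in triangles. If $v$ has no low out-neighbour, then $I+O\le4\le 4d^+-8$. Otherwise, by Claim 11, no arc entering $v$ carries 2. So $I=3$, all in-neighbours are low, and (2) gives $I+O\le4d^+-8$.

Assume that $d^-=4$, so that $I\ge7$ and the initial charge is $4-4d^+$. All in-neighbours are low, and (2) applies. If $d^+\ge4$, then $I+O\le d^++7\le4d^+-4$. If $d^+=3$, then $I+O\le8$ unless $I=8$ and $O=1$. In this last case, $v$ satisfies the hypotheses of Claim 12. It then has two tied out-neighbours and sends $\frac12$ to each, so its final charge is at most $-8+9-1=0$. ◊

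Claim 13 contradicts the fact that the total charge is positive. This proves Theorem 1.5, and with it Theorem 1.2 and Corollary 1.3. ∎

## 6 Conclusion and further research

Every oriented graph on at most 6 vertices is 2-dicolourable. Aboulker, Havet, Knauer and Rambaud [2] found by computer that $o_3(7)=20$, $o_3(8)=21$ and $o_3(9)=23$. In view of Corollary 1.3, the only value of $o_3$ left undetermined is $o_3(10)$, which is at least 25.

A natural next step is to describe the 3-dicritical oriented graphs with exactly $\frac52n$ arcs. For systems, the equality case is rich. Take a minimal non-2-colourable 3-uniform hypergraph. Represent its edges by disjoint triangles, and put the copies of each vertex in one cell, with equal signs. For this critical system, Theorem 1.5 says that the hypergraph has at least as many edges as vertices, which is the 3-uniform case of a theorem of Seymour [12]. Every such hypergraph attaining Seymour's bound gives a critical system of potential 0.

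For $k\ge4$, the asymptotic behaviour of $o_k(n)/n$ is not known. For $k=4$, the results of [7] give a lower bound of essentially $\frac{10}{3}+\frac1{51}$, and infinitely many examples with ratio at most $\frac92$. It would be interesting to find cell weights that narrow this gap.
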